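# KEMPE TREES AND RAPID MIXING FOR LIST COLORINGS

Claude

*Autonomous unpublished manuscript*

We study Glauber dynamics for list colorings when the list of each vertex exceeds its own degree by two. Cambie, Cames van Batenburg, Cranston, van den Heuvel and Kang conjectured that this local condition implies rapid mixing. We prove the conjecture for all bipartite graphs and for every proper minor-closed class, including planar graphs and graphs of bounded tree-width or genus. The degrees are unrestricted, and the result holds for random update and for every systematic scan. If the two ends of an edge may be updated together, one spare color suffices. Both thresholds are best possible. For arbitrary graphs we obtain quasi-polynomial mixing. The proof reduces the spectral gap to an inequality for bounded functions, so that canonical paths need only have small congestion in mean square.

**1. Introduction.** Let $G=(V,E)$ be a simple graph on $n$ vertices. Each vertex $v$ has a degree $d_v$ and a *list* $L_v$ of $\ell_v$ colors. A *coloring* gives each vertex a color from its list, with adjacent vertices colored differently. We write $\Omega$ for the set of colorings and $N\ge2$ for an upper bound on the input size $\sum_v\ell_v$.

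To *update* a set of vertices is to recolor it uniformly at random, given the colors of the other vertices. *Glauber dynamics* updates single vertices, and *edge dynamics* updates single vertices and edges. Each has a *random update* version, which picks the next set uniformly, and a *systematic scan* version, which runs through the sets in a fixed order.

Dyer, Goldberg and Jerrum [7] showed that both versions of Glauber dynamics mix rapidly if some matrix norm of the dependency matrix is less than 1. For colorings, that matrix has entry $1/(\ell_j-d_j)$ at each edge $ij$. They applied this to sparse graphs, and asked how few colors suffice on classes such as planar graphs.

The natural limit is $\ell_v\ge d_v+2$, which is what guarantees that Glauber dynamics is irreducible. At this limit every norm of the dependency matrix can be arbitrarily large. Cambie, Cames van Batenburg, Cranston, van den Heuvel and Kang [4] conjectured that the chain is nevertheless rapidly mixing. We prove the following.

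THEOREM 1. *There is an absolute constant $C$ such that the following hold for every bipartite graph, every scan order and all $0<\varepsilon\le\frac12$.*

(i) *If $\ell_v\ge d_v+2$ for all $v$, then random update and systematic scan Glauber dynamics have mixing time at most $N^C\ln(1/\varepsilon)$.*

(ii) *If $\ell_v\ge d_v+1$ for all $v$, then the same bound holds for both versions of edge dynamics.*

THEOREM 2. *Let $\kappa$ be a positive integer. The conclusions of Theorem 1 hold, with $C=O(\kappa^3)$, for every graph whose simple minors all have at most $\kappa$ times as many edges as vertices.*

Neither threshold can be lowered. With all lists equal to $\{1,2\}$, Glauber dynamics cannot move on a single edge, and edge dynamics cannot move on a 4-cycle.

We do not prove the conjecture for all graphs. In general we obtain only a quasi-polynomial bound.

THEOREM 3. *The conclusions of Theorem 1 hold for every graph if $N^C$ is replaced by $N^{C\ln N}$.*

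We start from Mizgerd's spectral gap for a chain that exchanges two colors on tree-shaped components [17]. Such an exchange can be carried out by single-site moves, with $O(\log n)$ vertices temporarily recolored at any time. Naming those vertices costs a factor $n^{O(\log n)}$ in congestion. We remove this factor in two steps.

The first step shows that exceptional colorings may be ignored. Here $\mathcal E$ is the Dirichlet form of local moves, and an *instance* is a graph with lists satisfying $\ell_v\ge d_v+1$. All definitions are in Section 2.

LEMMA 4. *Let $\mathcal G$ be a class of graphs closed under induced subgraphs. Let $A\ge1$ and $\delta=1/(64N^4)$. Suppose that every instance of size at most $N$ on a graph in $\mathcal G$ satisfies*

$$\operatorname{Var}f\le A\sqrt{\mathcal E(f)}+\delta\qquad\text{for all } f:\Omega\to[-1,1].\tag{1}$$

*Then every such instance satisfies $\operatorname{Var}f\le2^{18}N^{22}A^2\,\mathcal E(f)$ for all real $f$.*

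Inequality (1) follows from a mean square bound on congestion, so we need only count *pairs* of paths that meet. The second step encodes such a pair by one coloring, in which both trees are present together. The temporarily recolored vertices are chosen as medians of random triples. This allows each of them to be recovered at constant cost.

1.1. *Applications and earlier work.* Suppose first that all lists equal $[q]$ and that the maximum degree is $\Delta$. Jerrum [12] proved rapid mixing for $q>2\Delta$. The ratio was lowered to $11/6$ by Vigoda [19], to $1.809$ by Carlson and Vigoda [5], and for large $\Delta$ to about $1+1/e$ by Yang [20]. Optimal mixing for $q\ge(1+\eta)\Delta$ and large $\Delta$ is proved in [21], with an extension to lists having a large surplus. On planar graphs, Hayes, Vera and Vigoda [11] reach $q=\Omega(\Delta/\log\Delta)$.

The closest work is that of Mizgerd [17], who proved polynomial mixing for $q\ge\Delta+2$ on all graphs. He reports an independent proof by Shi and Shao, which we know only through his account. Mizgerd's theorem is for a common palette exceeding the *maximum* degree by two. Our lists may be unrelated to each other, each is compared with its own degree, and part (ii) needs only one spare color. In exchange, we restrict the graph.

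From [17] we use only the three-color inequality (Lemma 9) and the calculation that follows it. Theorem 3 is a list analogue of his preliminary $\Delta^{O(\log\Delta)}$ comparison. His polynomial comparison rests on estimates of color availability, and is different from ours.

Every proper minor-closed class satisfies the hypothesis of Theorem 2, by a theorem of Mader [16]. Thus we have the following.

COROLLARY 5. (i) *The conjecture of [4] holds for bipartite graphs, planar graphs, and graphs of bounded tree-width or bounded genus.*

(ii) *On every bipartite graph, edge dynamics for $q$-colorings mixes in time $(nq)^{O(1)}$ whenever $q\ge\Delta+1$, with an exponent independent of $\Delta$.*

For the behavior of single-site dynamics at $q=\Delta+1$, see Bonamy, Bousquet and Perarnau [3].

Several of our tools have earlier sources. Encoding paths by states is due to Jerrum and Sinclair [13], and bounding a flow by counting intersections of random paths appears in [2]. Recursive recoloring of trees is used in [9]. Inequality (1) is a weak Poincaré inequality in the sense of [18], and Lemma 4 uses a martingale decomposition as in [15]. Other debts are noted where they occur.

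**2. Preliminaries.** From now on $\ell_v\ge d_v+1$ for all $v$, so $\Omega\ne\emptyset$ and $n+|E|\le N$. Expectations, variances and inner products refer to the uniform distribution. Constants in $O(\cdot)$ are absolute.

To *pin* a vertex to a color is to delete the vertex and remove that color from its neighbors' lists. Pinning never decreases $\ell_u-d_u$, so it produces another instance.

2.1. *Local moves.* A color is *free* at $v$ if it lies in $L_v$ and is used neither at $v$ nor at a neighbor. If two neighbors of $v$ have the same color, then $v$ has a free color. If $\ell_v\ge d_v+2$, it always has one.

A *local move* is an unordered pair of colorings that differ at one vertex, or by exchanging the colors of two adjacent vertices. Put

$$\mathcal D(f)=\sum_{\{\sigma,\tau\}\text{ local}}(f(\sigma)-f(\tau))^2,\qquad \mathcal E(f)=\frac{\mathcal D(f)}{|\Omega|},\qquad \mathcal V(f)=|\Omega|\operatorname{Var}f.$$

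LEMMA 6. *Local moves connect $\Omega$.*

PROOF. By pinning and induction, it is enough to give a prescribed color $c\in L_v$ to a vertex $v$. Let $v$ have color $a\ne c$. If no neighbor has color $c$, we recolor $v$. Otherwise let $u$ be such a neighbor. If $u$ has a free color, we recolor $u$.

If it has none, its neighbors use each color of $L_u\setminus\{c\}$ exactly once, and use no others. So $a\in L_u$, and $v$ is the only neighbor of $u$ with color $a$. If $u$ is the only neighbor of $v$ with color $c$, we exchange their colors. If not, $v$ has a free color. We move $v$ to it and give $u$ the color $a$. Each case either finishes or reduces the number of neighbors of $v$ colored $c$. □

LEMMA 7. *If $|B|\le3$, the sum of $(f(\sigma)-f(\tau))^2$ over unordered pairs agreeing outside $B$ is at most $N^9\mathcal D(f)$.*

PROOF. Pin the vertices outside $B$. There remain $m\le N^3$ colorings, connected by local moves. By Cauchy–Schwarz, each of the fewer than $m^2$ pairs contributes at most $m$ times the sum over those moves. Now sum over pinnings. □

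2.2. *Random update and systematic scan.* The next lemma is standard. See [8] for sharper comparisons of scan with random update.

LEMMA 8. *Suppose that $\operatorname{Var}f\le Q\,\mathcal E(f)$ for all $f$, where $Q\ge1$. Then both versions of edge dynamics mix in time $N^{O(1)}Q\ln(1/\varepsilon)$. If $\ell_v\ge d_v+2$ for all $v$, so do both versions of Glauber dynamics.*

PROOF. Let $P_1,\dots,P_m$ be the updates, where $m\le N$. They are orthogonal projections. Each averages over classes of at most $N^2$ colorings, so for edge dynamics

$$\sum_i\|(I-P_i)f\|^2\ge N^{-2}\mathcal E(f).$$

With two spare colors, an exchange on $uw$ is a path of three single-site moves: move $u$ to a free color, recolor $w$, and recolor $u$. A single-site move lies on at most $6N$ such paths. So in both cases

$$\sum_i\|(I-P_i)f\|^2\ge\gamma\operatorname{Var}f,\qquad \gamma^{-1}=N^{O(1)}Q.$$

The random update chain is therefore positive semidefinite with gap at least $\gamma/N$.

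For scan, let $f_0=f$ have mean zero, and put $f_i=P_if_{i-1}$ and

$$s=\sum_i\|f_i-f_{i-1}\|^2=\|f\|^2-\|f_m\|^2.$$

Then $\|(I-P_i)f\|=\|(I-P_i)(f-f_i)\|\le\sqrt{ms}$. Hence $\|f_m\|^2\le(1-\gamma/N^2)\|f\|^2$, in any order. Since $|\Omega|\le e^N$, these contractions give the stated mixing times. □

The same Poincaré inequality also covers the lazy Metropolis version of Glauber dynamics.

2.3. *Kempe trees.* Let $\alpha$ be a pair of colors. An *$\alpha$-component* of $\sigma$ is a component of the subgraph induced by the vertices colored from $\alpha$. It is a *Kempe tree* if it is a tree and all its vertices have $\alpha$ in their lists. *Flipping* a Kempe tree $T$ exchanges its two colors and gives a coloring $\sigma^T$. Local moves are exactly the flips of Kempe trees with at most two vertices.

Let $\mathcal T$ be the set of triples $(\sigma,\alpha,T)$ in which $T$ is a Kempe tree of $\sigma$ for $\alpha$. Then $|\mathcal T|\le N|\Omega|$.

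We now state Mizgerd's inequality. Let $H$ be a graph with some vertices *marked*, and take a uniform proper $q$-coloring of $H$. Condition on the set colored from $\alpha$ and on the colors outside it. The $\alpha$-components then carry independent uniform signs. So $f=\sum_Y\hat f_\alpha(Y)\chi_Y$, where $Y$ ranges over sets of components and $\chi_Y$ is the product of their signs.

If $Y$ contains a tree with no marked vertex, let $T_Y$ be a smallest such tree, with ties broken by a fixed order on vertex sets. Let $\Lambda_\alpha$ multiply $\chi_Y$ by $1/|T_Y|$, or by $0$ if there is no such tree. Equivalently,

$$\Lambda_\alpha=\int_0^\infty(I-P_{\alpha,s})\,s^{-2}\,ds,$$

where $P_{\alpha,s}$ resamples the signs of the unmarked tree components with at most $s$ vertices. Put $\Lambda=\sum_\alpha\Lambda_\alpha$. Write $\partial T$ for the set of edges of $H$ leaving $T$.

LEMMA 9 (Mizgerd [17], Lemma 2.2). *Let $q=3$. For every 3-colorable $H$, every set of marks and every $f$,*

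$$\|\Lambda f\|^2\ge\mathbb E\sum_{\alpha,Y}\frac{|T_Y|+2-|\partial T_Y|}{2|T_Y|^2}\,\hat f_\alpha(Y)^2,$$

*where the sum is over those $Y$ for which $T_Y$ is defined.*

Marks allow us to pass to lists. The calculation below follows the proof of Theorem 2.1 in [17].

LEMMA 10. *Every instance satisfies*

$$\mathcal V(f)\le\tfrac12\sum_{(\sigma,\alpha,T)\in\mathcal T}(f(\sigma)-f(\sigma^T))^2.$$

PROOF. Take a palette $[q]$, with $q\ge3$, containing all the lists. Form $H$ from $G$ by adding a marked clique $\{k_c:c\in[q]\}$ and joining $v$ to $k_c$ whenever $c\notin L_v$. Unmarked vertices have degree at most $q-1$.

If $\alpha$ and $\alpha'$ are disjoint, then $\Lambda_\alpha$ and $\Lambda_{\alpha'}$ commute, so their product is positive semidefinite. Each pair lies in $q-2$ triples $\Gamma$ of colors, and two distinct intersecting pairs lie in exactly one. Hence

$$\|\Lambda f\|^2\ge\sum_\Gamma\Bigl\|\sum_{\alpha\subset\Gamma}\Lambda_\alpha f\Bigr\|^2-(q-3)\sum_\alpha\|\Lambda_\alpha f\|^2.$$

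For each $\Gamma$, condition on the set colored from $\Gamma$ and on the colors outside it, and apply Lemma 9. Write $t=|T_Y|$. Each edge leaving $T_Y$ is counted for exactly one $\Gamma\supset\alpha$, and

$$|\partial T_Y|\le(q-1)t-2(t-1).$$

So the total coefficient of $\hat f_\alpha(Y)^2$ is

$$\frac{(q-2)(t+2)-|\partial T_Y|-2(q-3)}{2t^2}\ge\frac1{2t}.$$

Thus $\|\Lambda f\|^2\ge\frac12\langle f,\Lambda f\rangle$, and every nonzero eigenvalue of $\Lambda$ is at least $\frac12$.

The colorings of $H$ giving each $k_c$ the color $c$ form an invariant copy of $\Omega$. On it, the unmarked tree components are exactly the Kempe trees. By Lemma 6 the kernel of $\Lambda$ on $\Omega$ consists of the constants, so $\operatorname{Var}f\le2\langle f,\Lambda f\rangle$. Finally, the Poincaré inequality on the cube gives

$$\langle f,\Lambda_\alpha f\rangle\le\langle f,(I-P_{\alpha,\infty})f\rangle\le\tfrac14\,\mathbb E\sum_T(f(\sigma)-f(\sigma^T))^2.\qquad\square$$

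**3. Mixing conditions for bounded functions.** Throughout this section we assume the hypothesis of Lemma 4 and put $t=(A/\delta)^2$. All instances have size at most $N$ and graph in $\mathcal G$.

LEMMA 11. *If $B\subseteq\Omega$ and $|B|\ge|\Omega|/2$, then every $f$ satisfies*

$$|\Omega|\,(\mathbb E[f\mid B]-\mathbb Ef)^2\le8t\,\mathcal D(f)+16\delta\,\mathcal V(f).$$

PROOF. Let $H_t$ be the Markov semigroup that performs each local move at rate 1. Its Dirichlet form is $\mathcal E$. Put $\phi=H_t\mathbf 1_B$. Then $|\phi|\le1$, and the spectral theorem gives

$$\mathcal E(\phi)\le1/t,\qquad\|(I-H_t)f\|^2\le t\,\mathcal E(f).$$

By (1), $\operatorname{Var}\phi\le2\delta$. Therefore

$$|\operatorname{Cov}(f,\mathbf 1_B)|\le|\langle(I-H_t)f,\mathbf 1_B\rangle|+|\operatorname{Cov}(f,\phi)|\le\sqrt{t\,\mathcal E(f)}+\sqrt{2\delta\operatorname{Var}f}.$$

Square, and divide by $\Pr(B)^2\ge\frac14$. □

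We cannot apply this directly to the event that $v$ has color $c$, which may be exponentially unlikely. We reach that event through a chain of likely ones.

LEMMA 12. *For every vertex $v$ and every $f$,*

$$\mathcal V(\mathbb E[f\mid\sigma(v)])\le18tN^{13}\mathcal D(f)+32\delta N^3\mathcal V(f).$$

PROOF. Let $\Omega^-$ be the set of colorings of $G-v$, with lists unchanged. Extend each to $G$ by giving $v$ the least possible color. This is an injection $\iota:\Omega^-\to\Omega$. Put $g=f\circ\iota$.

On any subset of $\Omega^-$, the sum of squared deviations of $g$ from its mean is at most $\mathcal V(f)$. A local move in $\Omega^-$ lifts to a pair agreeing outside $v$ and one vertex or edge. So Lemma 7 gives $\mathcal D(g)\le N^{10}\mathcal D(f)$.

Fix $c\in L_v$, and let $u_1,\dots,u_d$ be the neighbors of $v$. Let $\Omega_i\subseteq\Omega^-$ consist of the colorings in which $u_{i+1},\dots,u_d$ avoid $c$. Each $\Omega_i$ is the set of colorings of an instance on $G-v$, because those vertices lose a neighbor and at most one color. In $\Omega_i$ the vertex $u_i$ has two spare colors, so $|\Omega_{i-1}|\ge|\Omega_i|/2$.

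Let $m_i$ be the mean of $g$ on $\Omega_i$. Note that $m_d$ does not depend on $c$. By Cauchy–Schwarz and Lemma 11,

$$|\Omega_0|(m_0-m_d)^2\le d\sum_{i=1}^d|\Omega_i|(m_{i-1}-m_i)^2\le N^2\bigl(8tN^{10}\mathcal D(f)+16\delta\,\mathcal V(f)\bigr).$$

The set $\Omega_0$ is in bijection with $\{\sigma:\sigma(v)=c\}$. Let $m(c)$ be the mean of $f$ on the latter set. Corresponding colorings of $G$ differ only at $v$, so $|\Omega_0|(m(c)-m_0)^2\le\mathcal D(f)$.

The left side of the lemma is at most $\sum_c|\{\sigma:\sigma(v)=c\}|\,(m(c)-m_d)^2$. Combining the two bounds and summing over at most $N$ colors gives the result. □

We can now prove Lemma 4.

PROOF OF LEMMA 4. Reveal the colors of the vertices one at a time. Then $\mathcal V(f)$ is the sum, over $j$ and over all pinnings of the first $j-1$ vertices, of the quantity in Lemma 12 for the $j$th vertex. For fixed $j$, the values of $\mathcal D$ on the pinned instances sum to at most $\mathcal D(f)$, and likewise for $\mathcal V$. Hence

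$$\mathcal V(f)\le18tN^{14}\mathcal D(f)+32\delta N^4\mathcal V(f).$$

The last coefficient is $\frac12$, and $36tN^{14}\le2^{18}N^{22}A^2$. □

**4. Flipping a tree by local moves.** Let $K=\lceil6\ln N\rceil$. Any constant raised to the power $K$ is $N^{O(1)}$.

4.1. *The paths.* The *median* of three distinct vertices of a tree is the vertex common to the three paths between them. It has degree at least 2. An ordered triple of distinct vertices in an $m$-vertex tree is *balanced* if deleting its median leaves components of size at most $5m/6$.

LEMMA 13. *A tree with $m\ge3$ vertices has at least $m^3/9$ balanced triples.*

PROOF. Root the tree at a vertex whose deletion leaves components of size at most $m/2$. Suppose a triple is not balanced. Then the subtree rooted at its median has fewer than $m/6$ vertices and contains two members of the triple. The maximal rooted subtrees with fewer than $m/6$ vertices are disjoint. So two distinct random vertices lie in the same one with probability at most $1/6$. At least half of the $m(m-1)(m-2)\ge2m^3/9$ triples are therefore balanced. □

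To flip a Kempe tree $T$ with $|T|\le2$, make one local move. Otherwise, use the following recursive procedure.

1. Choose a uniformly random balanced triple in $T$. Call its median $v$ the *cut*.
2. Give $v$ a uniformly random free color. One exists because two neighbors of $v$ have the same color, and it lies outside $\alpha$.
3. The components of $T-v$ are now Kempe trees. Flip them recursively, in order of their least vertices.
4. Give $v$ the color of $\alpha$ that it did not have originally.

There are at most $n$ calls, and their depth is at most $\log_{6/5}n\le K$.

A call at depth $k$ is described by a *record* $\rho$. This consists of:

- the initial triple $(\sigma,\alpha,T)\in\mathcal T$;
- the nested trees $T=T_0\supset T_1\supset\dots\supset T_k$;
- the triples chosen in $T_0,\dots,T_{k-1}$, whose medians form $S=\{v_1,\dots,v_k\}$;
- the temporary colors of $v_1,\dots,v_k$.

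Its *root* $r$ is the least vertex of $T_k$. Its *state* $\xi$ is the coloring when the call begins. Thus $\xi$ arises from $\sigma$ by recoloring $S$ and flipping, for each $j$, the components of $T_{j-1}-v_j$ that precede $T_j$. In particular, $\xi(r)=\sigma(r)$, and $T_k$ is the $\alpha$-component of $r$ in $\xi$.

The *weight* $w(\rho)$ is the probability that the procedure, started at $(\sigma,\alpha,T)$, makes this call. For a coloring $\zeta$, let $h(\zeta,v)$ be the number of colors in $L_v\setminus\alpha$ not used on the neighbors of $v$. When $v_j$ is cut it has at least $h(\xi,v_j)\ge1$ free colors, since later cuts only block more colors. Lemma 13 now gives

$$w(\rho)\le u(\rho)\prod_{v\in S}\frac1{h(\xi,v)},\qquad u(\rho)=\prod_{j=1}^k\frac9{|T_{j-1}|^3}.\tag{2}$$

We will declare some records *bad* and the rest *good*. The *load* $\lambda_{\alpha,r}(\xi)$ is the total weight of good records with pair $\alpha$, root $r$ and state $\xi$.

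LEMMA 14. *Suppose that the bad records have total weight at most $\delta|\Omega|/2$. Suppose also that $\sum_\xi\lambda_{\alpha,r}(\xi)^2\le\Theta^2|\Omega|$ for all $\alpha,r$. Then (1) holds with $A=3N^2\Theta$.*

PROOF. Let $|f|\le1$, and let $g(\zeta)$ be the largest change in $|f(\zeta)-f(\zeta')|$ over local moves $\{\zeta,\zeta'\}$. Then $\sum_\zeta g(\zeta)^2\le2\mathcal D(f)$.

Apart from its recursive calls, a call makes at most two moves, one from $\xi$ and one into $\xi^{T_k}$. If a run of the procedure contains a bad call, use $|f(\sigma)-f(\sigma^T)|\le2$. Otherwise, sum along the path. Lemma 10 then gives

$$\mathcal V(f)\le\sum_{\mathcal T}|f(\sigma)-f(\sigma^T)|\le\delta|\Omega|+\sum_{\alpha,r}\sum_\xi\lambda_{\alpha,r}(\xi)\bigl(g(\xi)+g(\xi^{T_k})\bigr).$$

For fixed $\alpha,r$, the map $\xi\mapsto\xi^{T_k}$ is injective. There are at most $N^2$ pairs $(\alpha,r)$ with $\alpha\subseteq L_r$. Cauchy–Schwarz completes the proof. □

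4.2. *Counting pairs of cuttings.* This subsection concerns graphs only. The union of two trees may have many cycles, and we must find paths in each tree without knowing the cuts. The first stage of the next proof adapts the feedback vertex set algorithm of Becker, Bar-Yehuda and Geiger [1].

LEMMA 15. *For every graph $U$ there is a random assignment of at most five paths to each pair of vertices with the following property. Suppose $|X|\le K$ and $U-X$ is a forest. Then, with probability at least $2^{-14K}$, every path in $U-X$ is among those assigned to its endpoints.*

PROOF. The *core* of a graph is what remains after repeatedly deleting vertices of degree at most 1. Let $H$ be the current core and put $x=|E(H)|-|V(H)|$. While $x\ge2K$, delete a vertex $v$ of $H$, chosen with probability $(\deg_Hv-2)/(2x)$, and recompute the core.

Since $H-X$ is a forest, $x\le\sum_{v\in X\cap H}(\deg_Hv-1)$. Hence

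$$\sum_{v\in X\cap H}(\deg_Hv-2)\ge x-K\ge x/2.$$

Each deleted vertex therefore lies in $X$ with probability at least $\frac14$. With probability at least $4^{-K}$, the process stops having deleted only vertices of $X$. Let $U'$ be $U$ without the deleted vertices, and let $H$ be its core.

Now $H$ has at most $4K$ vertices of degree at least 3. At most $K$ of its components are cycles, since each cycle meets $X$. Call the vertices of degree at least 3, and one vertex from each cycle component, *nodes*. The at most $5K$ nodes divide $H$ into at most $7K$ *chains*.

By fair coins, guess which nodes lie in $X$ and which chains have interiors meeting $X$. All guesses are right with probability at least $2^{-12K}$. Discarding those nodes and interiors leaves a forest $H_0$.

Each component of $U'-E(H)$ is a tree containing at most one vertex of $H$. Consider a path of $U-X$. If its endpoints lie in the same such tree, the path is determined. Otherwise it follows unique routes to and from $H$, and between them is a path in $H-X$. This middle path cannot cross a discarded interior completely.

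Either the middle path stays within one discarded interior, and is determined, or it has three parts. It leaves the discarded interior containing its first vertex, if there is one, by one of two ends. It follows the unique path in $H_0$. It then enters the discarded interior containing its last vertex, if there is one, by one of two ends. This leaves at most $1+4$ possibilities, which we assign to the endpoints. □

Fix a vertex $r$ of $U$. A *cutting* consists of an induced tree $T=T_0$ containing $r$ and a sequence of $k\le K$ triples. The $j$th triple is balanced in $T_{j-1}$ and has median $v_j\ne r$, and $T_j$ is the component of $r$ in $T_{j-1}-v_j$. Define $S$ and the weight $u$ as in (2).

A pair of cuttings, with primes marking the second, is *admissible* if

- $V(U)=T\cup T'$;
- $T$ is a component of $U-(S'\setminus S)$;
- $T'$ is a component of $U-(S\setminus S')$.

LEMMA 16. *The sum of $uu'$ over all admissible pairs is at most $N^{O(1)}$.*

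PROOF. We give a random procedure, depending only on $U$ and $r$, that outputs each admissible pair with probability at least $N^{-O(1)}uu'$.

Fix an admissible pair. Then $T\cap S'\subseteq S$ and $T'\cap S\subseteq S'$. The graph $U-(S'\setminus S)$ is a forest, since its components other than $T$ lie in $T'$. The same holds for $U-(S\setminus S')$. Apply Lemma 15 twice, independently. With probability at least $2^{-28K}$ we obtain valid lists of paths for both forests.

Suppose we have found the first $j$ cuts of $S$ and the first $l$ cuts of $S'$. Suppose we also know which of them belong to $S\cap S'$. Put

$$W=T_j\cup T'_l,\qquad D=\{v_1,\dots,v_j,v'_1,\dots,v'_l\}\setminus W.$$

A cut $v_i$ with $i\le j$ lies in $W$ exactly when it belongs to $S'\setminus\{v_1',\dots,v_l'\}$, and symmetrically. So $D$ is known.

We claim that $W$ is the component of $r$ in $U-D$, and so is also known. It is connected and avoids $D$. Let $y\notin W$ be adjacent to $T_j$. If $y\in T$, then $y\in\{v_1,\dots,v_j\}$. If $y\notin T$, then $y\in S'$, and $y\notin T'_l$ forces $y\in\{v'_1,\dots,v'_l\}$. In both cases $y\in D$. Neighbors of $T_l'$ are treated in the same way, which proves the claim.

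Both cuttings end at the same tree, the component of $r$ in $U-(S\cup S')$. So unless both are complete, some incomplete cutting has a current tree of size at least $|W|/2$. Say it is the first. We find its next cut as follows.

- Guess whether to extend the first cutting, extend the second, or stop. This succeeds with probability $1/3$.
- Guess the triple $(x,y,z)$ uniformly from $W^3$. This succeeds with probability at least $1/(8|T_j|^3)$.
- Guess the paths of $T$ from $x$ to $y$ and from $x$ to $z$ from their lists. This succeeds with probability at least $1/25$, and determines $v_{j+1}$.
- Guess whether $v_{j+1}\in S\cap S'$. This succeeds with probability $1/2$.

The step succeeds with probability at least an absolute constant times $9/|T_j|^3$. There are at most $2K$ steps. At the end $S$ and $S'$ are known, and they determine $T$ and $T'$. □

4.3. *The mean square load.* Let $\rho,\rho'$ be records, possibly equal, with the same $\alpha$, $r$ and $\xi$. Put $Z=S\cup S'$ and $U=G[T\cup T']$.

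Let $F$ be the set colored from $\alpha$ in $\xi$. It is disjoint from $Z$. Also, $T$ is a component of $G[F\cup S]$ and $T'$ is a component of $G[F\cup S']$. So the two records give an admissible pair of cuttings in $U$.

A partition $(Z_1,Z_2,Z_3)$ of $Z$ orders $Z$, first by part and then by vertex number. Given this order, let $o(v)$ be the number of colors in $L_v\setminus\alpha$ that $\xi$ does not use on the neighbors of $v$, ignoring neighbors that come later in $Z$. Thus

$$o(v)\le h(\xi,v)+|\{\text{later neighbors of }v\text{ in }Z\}|.\tag{3}$$

We call $\rho,\rho'$ *$\beta$-compatible* if

(C1) $U$ is bipartite;

(C2) some partition of $Z$ has $\prod_{v\in Z}o(v)/h(\xi,v)\le\beta$.

LEMMA 17. *Suppose that, for every $\alpha,r,\xi$, there is a random set of records with these parameters that has two properties. It contains each such good record with probability at least $\theta$, and any two of its members are $\beta$-compatible. Then*

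$$\sum_\xi\lambda_{\alpha,r}(\xi)^2\le N^{O(1)}\beta\,\theta^{-2}|\Omega|.$$

PROOF. The load is at most $\theta^{-1}$ times the expected weight of the random set. By Jensen's inequality, the left side is at most $\theta^{-2}\sum w(\rho)w(\rho')$, where the sum is over compatible pairs with the given $\alpha$ and $r$.

Encode such a pair by a coloring $\eta$. Outside $U$ it equals $\xi$. On $U$ it is the proper coloring by $\alpha$ with $\eta(r)=\xi(r)$, which exists by (C1). Every vertex of $U$ has $\alpha$ in its list, and $U$ has no neighbor in $F\setminus U$. So $\eta\in\Omega$, and $U$ is the $\alpha$-component of $r$ in $\eta$.

The pair is determined by $\eta$, the two cuttings and the colors $\xi|_Z$. Indeed, $\eta(r)$ determines $\sigma$ on $T$, and the cutting determines which parts of $T$ have been flipped. The same holds for $T'$.

Fix $\eta$ and the cuttings. Choose one of the at most $9^K$ partitions of $Z$ uniformly. Starting from $\eta$, recolor $Z$ in that order, each time uniformly among the free colors outside $\alpha$, and give up if there are none. Given the partition, this produces $\xi|_Z$ with probability $\prod_v1/o(v)$. By (C2), summing over the compatible choices of $\xi|_Z$ gives

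$$\sum_{\xi|_Z}\ \prod_{v\in Z}\frac1{h(\xi,v)}\le9^K\beta.$$

By (2), $w(\rho)w(\rho')\le uu'\prod_{v\in Z}1/h(\xi,v)$. Now sum over cuttings using Lemma 16, and then over $\eta$. □

**5. Coloring bipartite and sparse graphs.** The classes in Theorems 1–3 are closed under induced subgraphs. By Lemmas 4, 8 and 14, it remains only to bound the load.

5.1. *Bipartite graphs.* Let $G$ have sides $V_0,V_1$. Condition (C1) is automatic. Condition (C2) can fail when the cuts of one record block most of the colors available to the cuts of the other. We prevent this by letting each record exclude a small set of vertices.

Fix a record. Call a vertex $y$ *flexible* if $\sigma(y)\notin\alpha$ and $h(\sigma,y)\ge2$. Start with $D=\emptyset$ and consider $v_1,\dots,v_k$ in turn. Let $n_v$ be the number of flexible neighbors of the current cut $v$ that are not yet in $D$. If $h(\sigma,v)<n_v/8$, add them all to $D$. The final set $D(\rho)$ is disjoint from $S$, and

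$$\text{each }v\in S\text{ has at most }8h(\sigma,v)\text{ flexible neighbors outside }D(\rho).\tag{4}$$

Let $M=\lceil64\ln(2^{K+2}N^2/\delta)\rceil=O(\log N)$. Declare $\rho$ bad if $|D(\rho)|\ge M$. The estimate for one vertex in the next proof is of the local uniformity type introduced by Dyer and Frieze [6].

LEMMA 18. *The bad records have total weight at most $\delta|\Omega|/2$.*

PROOF. Fix $\alpha$, the vertices colored from $\alpha$ in $\sigma$ with their colors, and the trees and triples of the record. The probability of choosing these triples depends only on $T$, and badness does not depend on the temporary colors. Since there are at most $n$ calls and $|\mathcal T|\le N|\Omega|$, it is enough to show that $\Pr(|D|\ge M)\le\delta/(2N^2)$ when the rest of $\sigma$ is uniform.

Condition also on the colors in $V_0$. The uncolored vertices $y\in V_1$ are then independent, each uniform on a known set $\mathcal A_y$ of size $h(\sigma,y)$. In particular, we know which are flexible.

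Fix $J\subseteq S\cap V_0$, and consider the event that $J$ is exactly the set of cuts in $V_0$ that add to $D$. On this event each $v\in J$ adds a known set $D_v$, consisting of its flexible neighbors not adjacent to an earlier member of $J$. These sets are disjoint. Reveal their colors in order.

When $v$ is reached, the colors of all its neighbors outside $D_v$ are known. Let $R$ be the set of colors in $L_v\setminus\alpha$ that these neighbors do not use. At least two neighbors of $v$ are colored from $\alpha$, so with $n_v=|D_v|$,

$$|R|\ge(\ell_v-2)-(d_v-2-n_v)>n_v.$$

For $c\in R$, let $x_c$ be the sum of $1/|\mathcal A_y|$ over those $y\in D_v$ with $c\in\mathcal A_y$. Then $\sum_cx_c\le n_v$. Since $1-x\ge4^{-x}$ on $[0,\frac12]$, the color $c$ is unused on $D_v$ with probability at least $4^{-x_c}$. By convexity, $h(\sigma,v)$ has conditional mean at least $|R|/4\ge n_v/4$.

Changing one color changes $h(\sigma,v)$ by at most 1. The bounded differences inequality therefore bounds the conditional probability of $h(\sigma,v)<n_v/8$ by $e^{-n_v/32}$.

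Multiplying over $v\in J$ and summing over $J$ gives $\Pr(|D\cap V_1|\ge M/2)\le2^Ke^{-M/64}$. The same holds for $V_0$. Hence $\Pr(|D|\ge M)\le2^{K+1}e^{-M/64}\le\delta/(2N^2)$. □

PROOF OF THEOREM 1. Let $I$ be a uniformly random subset of $V$. Accept $\rho$ if $S\subseteq I$ and $D(\rho)\cap I=\emptyset$. A good record is accepted with probability at least $\theta=2^{-K-M}=N^{-O(1)}$.

Let $\rho,\rho'$ be accepted, with the same $\alpha,r,\xi$. Then $S'\cap D(\rho)=\emptyset$. Put $Z_2=S$. Divide $S'\setminus S$ into the set $Z_3$ of vertices that are flexible for $\rho$ and the set $Z_1$ of the others.

Let $t(v)$ and $t'(v)$ be the numbers of neighbors of $v$ in $S$ and $S'$. Both sets induce forests, so $\sum_{v\in S}t(v)\le2K$ and $\sum_{v\in S'}t'(v)\le2K$. The colorings $\sigma$ and $\xi$ use the same colors outside $\alpha$, except on $S$. We bound $o(v)$ in each part.

- If $v\in Z_1$, all of $S$ comes later, so $o(v)\le h(\sigma,v)+t'(v)=1+t'(v)$.
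- If $v\in Z_3$, then (3) gives $o(v)\le h(\xi,v)+t'(v)$.
- If $v\in Z_2$, then $h(\sigma,v)\le h(\xi,v)+t(v)$. By (3) and (4),
$$o(v)\le h(\xi,v)+t(v)+8h(\sigma,v)\le9\bigl(h(\xi,v)+t(v)\bigr).$$

As $h(\xi,v)\ge1$ on $Z$, condition (C2) holds with $\beta=9^Ke^{4K}$. Lemmas 14, 17 and 18 give (1) with $A=N^{O(1)}$. Lemmas 4 and 8 complete the proof. □

5.2. *Graphs with sparse minors.* Here (C2) is easy and (C1) is the difficulty. We use a random selection similar to the independence covering families of [14]. We also use Hakimi's theorem [10]: if every subgraph of a graph has at most $\kappa$ times as many edges as vertices, the graph has an orientation with outdegrees at most $\kappa$.

PROOF OF THEOREM 2. All records are good. Since $G[Z]$ has at most $2\kappa K$ edges, (3) gives (C2) with $\beta=e^{2\kappa K}$, for any partition.

Fix $\alpha,r,\xi$, and call the $\alpha$-components of $\xi$ *pieces*. Contract each piece to obtain a minor $H$ of $G$, and orient $H$ with outdegrees at most $\kappa$. No two pieces are adjacent.

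Define a graph $H^+$ on $V\setminus F$ by joining two vertices if they are out-neighbors of a common piece. Each piece produces at most $\kappa^2$ edges. So $H^+$ is a union of $\kappa^2$ graphs, each using each piece at most once. Each of these is a minor of $G$, obtained by contracting pieces into endpoints. We may therefore orient $H^+$ with outdegrees at most $\kappa^3$.

For a record $\rho$, let $D(\rho)\subseteq V\setminus F$ consist of

- the out-neighbors of $S$ in $H$ or $H^+$ that are not pieces;
- the out-neighbors of those pieces that are out-neighbors of $S$.

Then $|D(\rho)|\le3\kappa^3K$.

Independently, give each vertex of $V\setminus F$ a uniform label from $\alpha\cup\{0\}$, and give each piece one of its two proper colorings by $\alpha$ uniformly. Accept $\rho$ if

- each $v\in S$ has label $\sigma(v)$;
- each vertex of $D(\rho)\setminus S$ has label $0$;
- each piece that is an out-neighbor of $S$ is given the coloring $\sigma$.

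This has probability at least $\theta=3^{-K-3\kappa^3K}2^{-\kappa K}=N^{-O(\kappa^3)}$.

Let $\rho,\rho'$ be accepted. Then $\sigma=\sigma'$ on $S\cap S'$, and

$$S'\cap D(\rho)\subseteq S,\qquad S\cap D(\rho')\subseteq S'.\tag{5}$$

We claim that $\sigma$ and $\sigma'$ agree on every piece $X\subseteq T\cap T'$. This is clear if $r\in X$. Otherwise $X$ is adjacent to some $v\in S$ and some $v'\in S'$. If $X$ is an out-neighbor of both, then both colorings agree with the one given to $X$.

If not, we may suppose that $X\to v'$. If $v\to X$, then $v'\in D(\rho)$. If $X\to v$, then $v$ and $v'$ are equal or adjacent in $H^+$. In every case (5) shows that $v$ or $v'$ lies in $S\cap S'$. The two colorings agree at that neighbor of $X$, and hence on $X$. This proves the claim.

Thus $\sigma=\sigma'$ on $T\cap T'$. An edge of $U$ lying in neither tree would join $S\setminus S'$ to $S'\setminus S$, which (5) excludes. So $\sigma|_T$ and $\sigma'|_{T'}$ together color $U$ properly by $\alpha$, and (C1) holds.

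Lemmas 14 and 17 give (1) with $A=N^{O(\kappa^3)}$. Lemmas 4 and 8 complete the proof. □

5.3. *Arbitrary graphs.* Here we simply name the cuts.

PROOF OF THEOREM 3. All records are good. Given $\alpha,r,\xi$, the sequence $(v_1,\dots,v_k)$ determines the trees, the initial coloring and the temporary colors. The choices of triples giving this sequence have total probability at most 1. Hence $\lambda_{\alpha,r}(\xi)\le(K+1)N^K$. Now apply Lemmas 14, 4 and 8. □

REMARK 1. The restriction on $G$ is used only to establish compatibility. For general graphs the method meets an obstacle in large cliques. Many vertices of a clique may each be able to serve as the cut joining two given pieces, but no two of them can take the same color, so (C1) fails. The conjecture of [4] for arbitrary graphs is not settled here. By Lemma 4, it would follow from inequality (1) with $A=N^{O(1)}$.
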